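\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\cb}{\operatorname{Cb}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}

\title{Stable CM-trivial groups are nilpotent-by-finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

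\begin{abstract}
We prove that every type-definable group in a stable CM-trivial theory is nilpotent-by-finite. More generally, if a stable theory is $2$-tight with respect to a family $\Sigma$ of types of ordinal Morley rank, then every type-definable group is almost $\Sigma$-internal modulo its Fitting subgroup. For arbitrary $\Sigma$ the same holds for groups of ordinal Lascar rank and for groups satisfying a law, and it can only fail for a group having an infinite definably simple section with a generic conjugacy class.
\end{abstract}

\maketitle

\section{Introduction}

Geometric restrictions on forking have algebraic consequences for definable groups. The first instance is the theorem of Hrushovski and Pillay \cite{HP87} that a one-based stable group is abelian-by-finite. Under the weaker assumption of CM-triviality, which Hrushovski isolated in \cite{Hr93}, commutativity is lost, as Baudisch's group \cite{Ba96} shows. Pillay \cite{Pi95} proved that a CM-trivial group of finite Morley rank is nevertheless nilpotent-by-finite. Wagner \cite{Wa98} extended this to stable groups which are soluble or have enough regular types. To our knowledge the case of an arbitrary stable group has remained open.

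Both notions have versions relative to an invariant family $\Sigma$ of partial types, in which a canonical base is asked to be almost $\Sigma$-internal rather than algebraic. For one-basedness this leads to the Canonical Base Property, under which connected groups are almost $\Sigma$-internal modulo their centre, by a result of Kowalski and Pillay \cite{KP06}. For CM-triviality it leads to the $2$-tight theories of Blossier, Martin-Pizarro and Wagner \cite{BMW12}. They proved that in such a theory fields are $\Sigma$-internal and groups of finite Lascar rank are nilpotent-by-(almost $\Sigma$-internal), and asked what happens for groups of infinite rank and for general stable groups. When $\Sigma$ contains all types which are not one-based, the conclusion requires no tightness, by work of Palac\'\i n and Wagner \cite{PW13}. The difficulty thus lies with small families, the extreme case $\Sigma=\emptyset$ being that of CM-triviality.

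In this note we remove the rank hypothesis. We show that \emph{every type-definable group in a stable CM-trivial theory is nilpotent-by-finite} (Corollary \ref{C:CM}). In a stable theory which is $2$-tight with respect to $\Sigma$, we show that a type-definable group $G$ is nilpotent-by-(almost $\Sigma$-internal) in each of the following cases (Theorem \ref{T:Main}): the types in $\Sigma$ have ordinal Morley rank and $G$ is arbitrary; $\Sigma$ is arbitrary and $G$ has ordinal Lascar rank; $\Sigma$ is arbitrary and $G$ satisfies a group law. We do not settle the question of \cite{BMW12} when $\Sigma$ and $G$ are both arbitrary. We do prove that a counterexample must have an infinite definably simple section, without involutions, whose generic elements are all conjugate. We know of no such stable group.

The earlier proofs find a point, a line and a plane either in an interpretable field or in a bad group, and ranks or regular types are used to reach one of these two situations. We replace both by a single configuration, attached to an arbitrary product $t_1b_1\cdots t_nb_n$ of the coordinates of two independent tuples. It descends from Pillay's configuration for bad groups \cite{Pi95}, whose planes are cosets of graphs of inner automorphisms, but our planes need not be cosets. This allows us to exploit any relation between independent elements, for instance $(tb)^n=1$, and so to treat groups which might have no infinite abelian subgroup at all.

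\section{CM-triviality and $2$-tightness}

We work in a sufficiently saturated model of a stable theory $T$, with imaginaries; thus $\acl$ denotes imaginary algebraic closure. We fix an $\emptyset$-invariant family $\Sigma$ of partial types. The letter $M$ stands for a small model over which the groups under discussion are type-definable, and which we enlarge when convenient. We write $x^g=g^{-1}xg$.

\begin{definition}
The type $\tp(a/A)$ is \emph{almost $\Sigma$-internal} if there is $B\supseteq A$ with $a\ind_AB$ such that $a$ is algebraic over $B$ together with finitely many realisations of types in $\Sigma$ based on $B$. It is \emph{$\Sigma$-internal} if $a$ is definable over such a set. For an infinite tuple we ask this of each finite subtuple. A type-definable group is (almost) $\Sigma$-internal if its generic types are.
\end{definition}

Almost internality is preserved under extensions, non-forking restrictions, concatenation of tuples and algebraic closure. If a group is almost $\Sigma$-internal, so is every type in it or in one of its cosets, over parameters defining the coset. For groups, the property passes to subgroups, quotients and finite products, and it is unaffected by passing to the connected component or dividing by a finite normal subgroup.

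\begin{definition}[\cite{BMW12}]
The theory $T$ is \emph{$2$-tight} with respect to $\Sigma$ if the type $\tp(\cb(c/A)/\cb(c/B))$ is almost $\Sigma$-internal whenever $A\subseteq B$ and $\acl(Ac)\cap\acl(B)=\acl(A)$.
\end{definition}

For $\Sigma=\emptyset$, almost internal means algebraic, and we recover the definition of \emph{CM-triviality}. (By \cite{Pi95}, it makes no difference there whether $A$, $B$ and $c$ are real or imaginary.)

We refer to \cite{Po01,Wa97} for generic types, stabilisers and connected components. A \emph{section} of $G$ is the quotient of a type-definable subgroup by a relatively definable normal subgroup; it is again type-definable. We call a group \emph{definably simple} if it is non-abelian and has no proper non-trivial relatively definable normal subgroup.

\begin{fact}\label{F:groups}
Let $G$ be a group type-definable over $A$.
\begin{enumerate}
\item Chains of intersections of uniformly relatively definable subgroups of $G$ have bounded finite length. This applies in particular to centralisers.
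\item A subgroup which is type-definable over $A$ is an intersection of relatively $A$-definable subgroups.
\item If $K\le G$ is relatively $A$-definable and $g$ is generic over $A$, then $g$ is generic in $Kg$ over $A$ and the canonical parameter of this coset.
\item The Fitting subgroup $F(G)$, generated by all nilpotent normal subgroups, is nilpotent and relatively definable \cite{Wa95,PW16}.
\item If $G$ is connected and its generic type is not foreign to $\Sigma$, then $G/N$ is $\Sigma$-internal for some relatively definable normal subgroup $N$ of infinite index \cite[Theorem 3.1.1]{Wa97}.
\end{enumerate}
\end{fact}

By (1) and (2), an infinite definably simple group is connected and centreless, and has no proper non-trivial type-definable normal subgroup.

\begin{remark}\label{R:cent}
If $I$ is an almost $\Sigma$-internal normal subgroup of $G$, then $G/C_G(I)$ is almost $\Sigma$-internal. Indeed, $C_G(I)=C_G(\bar a)$ for a finite tuple $\bar a$ in $I$, and the coset of $g$ is definable over $\bar a,\bar a^g$.
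\end{remark}

By compactness and Zorn's lemma, every infinite $M$-type-definable normal subgroup of $G$ contains a minimal such subgroup, which is necessarily connected. The following lemma is a standard use of the chain conditions.

\begin{lemma}\label{L:minimal}
Let $G$ be connected, and let $I$ be minimal among its infinite $M$-type-definable normal subgroups. If $I$ is not abelian, then $Z(I)$ is finite and $I/Z(I)$ is definably simple.
\end{lemma}

\begin{proof}
The centre of $I$ is finite by minimality, so $H=I/Z(I)$ is centreless by connectedness. Let $\Gamma$ be the group of automorphisms of $H$ generated by conjugation by $G$ and by the automorphisms of the ambient structure fixing $M$. A proper $\Gamma$-invariant type-definable subgroup of $H$ is finite and normal, hence central, hence trivial. In particular $F(H)=1$.

Let $J$ be minimal among the non-trivial centralisers of normal subgroups of $H$. Two distinct images of $J$ under $\Gamma$ intersect trivially, and therefore commute. They are non-abelian because $F(H)=1$, so there are only finitely many of them by the chain condition on centralisers. As $M$ is a model and $G$ is connected, $J$ is $\Gamma$-invariant, and $J=H$. Thus every non-trivial normal subgroup of $H$ has trivial centraliser, and any two of them have non-trivial intersection.

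Now let $L\ne1$ be a relatively definable normal subgroup of $H$. The intersection of its images under $\Gamma$ is a finite subintersection, so it is non-trivial. Being $\Gamma$-invariant, it equals $H$.
\end{proof}

\begin{definition}
Let $G$ be type-definable over $A=\acl(A)$, and let $D\le G$ be type-definable over any parameters. The \emph{$A$-hull} of $D$ is the smallest $A$-type-definable subgroup of $G$ containing $D$.
\end{definition}

The hull of a connected group is connected.

\begin{lemma}\label{L:hull}
If $D=D_t$ is type-definable over $At$, and $E\supseteq A$ is algebraically closed with $t\ind_AE$, then the $E$-hull and the $A$-hull of $D$ coincide.
\end{lemma}

\begin{proof}
Let $K\ge D$ be relatively $E$-definable. The intersection $K_0$ of its conjugates under automorphisms fixing $A$ is a finite subintersection $K_1\cap\dots\cap K_m$, and is relatively $A$-definable. Let $t'$ realise $\tp(t/A)$ independently from the parameters of the $K_j$. By stationarity $D_{t'}\le K_j$ for all $j$. Hence $D_{t'}\le K_0$, and so $D_t\le K_0\le K$.
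\end{proof}

\section{Polygons in $2$-tight theories}

From now on, $T$ is $2$-tight with respect to $\Sigma$.

Let $G$ be a group and $V$ a connected normal subgroup, both type-definable over $M$. By a \emph{polygon} we mean a pair of tuples $t=(t_1,\dots,t_n)$ and $b=(b_1,\dots,b_n)$ in $G$ with $t\ind_Mb$. Indices are read modulo $n$. For $1\le i\le n$ put
$$g_i=t_ib_i,\qquad \pi_i=g_1\cdots g_{i-1},\qquad z=g_1\cdots g_n,$$
so that $\pi_1=1$. Consider the relatively definable group
$$D_1=\{d\in V^n: d_{i+1}=d_i^{g_i}\text{ for all }i\}
=\{(v^{\pi_1},\dots,v^{\pi_n}):v\in C_V(z)\},$$
and its connected component $D$. The \emph{hull of the polygon} is the $\acl(Mb)$-hull $N\le V^n$ of $D$. Finally, let $\kappa$ be generic in $N$ over $Mtb$, and put
$$w_i=\kappa_i^{-1}g_i\,\kappa_{i+1}b_i^{-1},\qquad \rho=\stp(t,w/Mb).$$
Note that
\begin{equation}\label{E:product}
w_1b_1\cdots w_nb_n=z^{\kappa_1}.
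\end{equation}

The next proposition is our only direct use of $2$-tightness. Think of $t_1,b_1,\dots,t_n,b_n$ as labels on the edges of a $2n$-gon. We shall perform a generic change of gauge at the vertices. The elements at the vertices will be the line, the edges labelled by $t$ will give the point, and those labelled by $b$ will give the plane.

\begin{proposition}\label{P:polygon}
The type $\tp(\cb(\rho)/M)$ is almost $\Sigma$-internal.
\end{proposition}

\begin{proof}
Let $(p,q)$ be generic in $V^n\times V^n$ over $Mtb\kappa$, and put
$$x_i=p_i^{-1}t_iq_i,\qquad y_i=q_i^{-1}b_ip_{i+1},\qquad c=(t,x),$$
$$A=\acl(Mby),\qquad B=\acl(Mbpq)=\acl(Ap),\qquad E=\acl(Ac)\cap B.$$
Then $A\subseteq E$ and $\acl(Ec)\cap B=E$. Since $t\ind_MB$ and $c\in\dcl(Mtpq)$, we have $\cb(c/B)\subseteq\acl(Mpq)$. So $2$-tightness yields that
\begin{equation}\label{E:tight}
\tp(\cb(c/E)/Mpq)\text{ is almost $\Sigma$-internal.}
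\end{equation}

The tuple $(y_ib_i^{-1})_i$ is generic in $V^n$ over $Mtbp$. Hence $y\ind_{Mtb}p$, and $p$ is generic in $V^n$ over $At$. Moreover
$$x_iy_i=p_i^{-1}g_i\,p_{i+1},$$
so $x$ is interdefinable over $At$ with the canonical parameter of the coset $D_1p$.

\smallskip\noindent\emph{Claim. The coset $Np$ is type-definable over $E$, and $\tp(p/E)$ is its generic type.}\smallskip

If $K\ge N$ is a relatively $A$-definable subgroup of $V^n$, then $K\cap D_1$ has finite index in $D_1$. So the canonical parameter of $Kp$ lies in $\acl(Ac)$. It also lies in $B$, and hence in $E$. As $N$ is the intersection of these groups $K$, the first assertion follows.

Let $d$ be generic in $D$ over $Atp$. By Fact \ref{F:groups}(3), the element $p$ is generic in $D_1p$ over $\acl(Ac)$. Therefore $dp$ and $p$ have the same type over $\acl(Ac)$, and in particular over $E$. Now $p\ind_At$ and $p\ind_{At}d$; since $A\subseteq E\subseteq\acl(Ap)$, we obtain $p\ind_Ed$. Thus $d$ belongs to the left stabiliser of $\tp(p/E)$. This group is type-definable over $E$, and $d$ is generic in $D$ over $Et$, so it contains $D$. As $t\ind_ME$, it contains $N$ by Lemma \ref{L:hull}. This proves the claim.

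\smallskip
Since $\kappa$ is generic in $N$ over $Bt$, the element $p'=\kappa p$ is generic in $Np$ over $Bt$. By the claim and stationarity,
$$\tp(t,p'/E)=\tp(t,p/E)\qquad\text{and}\qquad t,p'\ind_EB.$$
Hence $c'=(t,x')$ realises the non-forking extension of $\tp(c/E)$ to $B$, where
$$x_i'=(p'_i)^{-1}g_i\,p'_{i+1}y_i^{-1}=p_i^{-1}w_iq_i.$$
On the other hand $(t,w)$ realises the non-forking extension of $\rho$ to $B$. The two tuples correspond under an $Mpq$-definable bijection, so $\cb(\rho)$ is definable over $Mpq\cup\cb(c/E)$. By \eqref{E:tight}, its type over $Mpq$ is almost $\Sigma$-internal. Finally $\cb(\rho)\subseteq\acl(Mb)$ and $b\ind_Mpq$, so this type does not fork over $M$.
\end{proof}

When the polygon closes up, the type $\rho$ remembers how the $b_j$ act.

\begin{corollary}\label{C:closed}
Suppose $z=1$ and $n\ge2$, and fix an index $j$. Let $X\subseteq V$ be an $M$-invariant set such that, for all $v\in X$, the hull $N$ contains the tuple with $v$ in coordinate $j+1$ and $1$ elsewhere. Then the coset $b_jC_G(X)$ has almost $\Sigma$-internal type over $M$.
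\end{corollary}

\begin{proof}
Let $\bar\rho$ be the global non-forking extension of $\rho$. For $u\in V$ and $v\in X$, consider the map
$$\theta_{u,v}:(w_j,w_{j+1})\mapsto(w_ju,\,v^{-1}w_{j+1}),$$
acting trivially on the other coordinates. Multiplying $\kappa$ on the right by the tuple in the statement preserves the generic type of $N$, and has on $(t,w)$ the effect of $\theta_{u,v}$ with $u=b_jvb_j^{-1}$. So this map preserves $\bar\rho$. Conversely, $\bar\rho$ implies $w_1b_1\cdots w_nb_n=1$ by \eqref{E:product}. Hence if $\theta_{u,v}$ preserves $\bar\rho$, then $ub_jv^{-1}=b_j$.

It follows that an automorphism fixing $M$ and $\cb(\rho)$ preserves the graph of the map $v\mapsto b_jvb_j^{-1}$ on $X$, and so fixes $b_jC_G(X)$. We conclude by Proposition \ref{P:polygon}.
\end{proof}

Here is a polygon which we shall use twice. Let $I$ and $J$ be connected type-definable normal subgroups of a group $L$ which centralise each other; we allow $I=J$. Take independent generics $s\in I$, $\sigma\in J$ and $g\in L$, and put
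\begin{equation}\label{E:octagon}
t=(s,\sigma,s^{-1},\sigma^{-1}),\qquad b=(g^{-1},g,g^{-1},g).
\end{equation}
If $\tau=\sigma^g$, then $(s,\tau)$ is generic in $I\times J$ over $Mg$, and
\begin{equation}\label{E:prefix}
(\pi_1,\pi_2,\pi_3,\pi_4)=(1,\ sg^{-1},\ s\tau,\ \tau g^{-1}),\qquad z=1.
\end{equation}

\begin{lemma}\label{L:module}
Let $L$ be a type-definable group acting definably by automorphisms on a connected type-definable abelian group $V$, written as a right module. Let $I$ be a connected abelian type-definable normal subgroup of $L$, and put
$$X=\{v(\alpha-1)(\beta-1):v\in V,\ \alpha,\beta\in I\}.$$
Then $L/C_L(X)$ is almost $\Sigma$-internal.
\end{lemma}

\begin{proof}
Consider the polygon \eqref{E:octagon} in $V\rtimes L$, with $J=I$. Its hull $N$ is type-definable over $\acl(Mg)$, so it contains
$$f(s,\tau)=(v,\ vsg^{-1},\ vs\tau,\ v\tau g^{-1})$$
for all $v\in V$ and all pairs $(s,\tau)$ generic in $I^2$ over $Mg$. Given $\alpha,\beta\in I$, choose such a pair generic over $Mg\alpha\beta$. Then $N$ contains
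$$f(s\alpha,\tau\beta)-f(s\alpha,\tau)-f(s,\tau\beta)+f(s,\tau)
=(0,\,0,\,vs\tau(\alpha-1)(\beta-1),\,0).$$
As $v$ is arbitrary, Corollary \ref{C:closed} applies with $j=2$, and $b_2=g$ is generic in $L$.
\end{proof}

\section{Simple groups in $2$-tight theories}

In this section $H$ is a definably simple type-definable group which is not almost $\Sigma$-internal. All polygons are taken with $G=V=H$. By Fact \ref{F:groups}(5) the generic type of $H$ is foreign to $\Sigma$, which we use in the following form.
\begin{itemize}
\item[$(*)$] If $g$ is generic in $H$ over $A\supseteq M$ and $\tp(e/A)$ is almost $\Sigma$-internal, then $g$ is generic over $Ae$. In particular, if moreover $e\in\acl(Ag)$, then $e\in\acl(A)$.
\end{itemize}

\begin{lemma}\label{L:relation}
Consider a polygon with $n\ge2$ and $z=1$, such that $\pi_i^{-1}\pi_j\notin\acl(Mb)$ for $1\le i<j\le n$. Then $\tp(b/M)$ is almost $\Sigma$-internal.
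\end{lemma}

\begin{proof}
By Corollary \ref{C:closed} with $X=H$, it is enough to show that $N=H^n$. The projection of $N$ to the coordinates $i<j$ contains the graph of conjugation by $e=\pi_i^{-1}\pi_j$. Since it is type-definable over $\acl(Mb)$, it also contains the graph of conjugation by some $e'\ne e$. It therefore meets $1\times H$ in a non-trivial type-definable normal subgroup, and equals $H\times H$.

Now fix a coordinate $j$ and elements $h_1,\dots,h_{n-1}\in H$. For each $k$, choose a tuple in $N$ which is $h_k$ in coordinate $j$ and is trivial in the $k$-th of the remaining coordinates. The iterated commutator of these tuples is $[h_1,\dots,h_{n-1}]$ in coordinate $j$, and trivial elsewhere. As $H$ is not nilpotent, $N$ meets the $j$-th factor in a non-trivial type-definable normal subgroup, and so contains it.
\end{proof}

\begin{lemma}\label{L:free}\
\begin{enumerate}
\item If a type-definable subgroup $L\le H$ has two infinite type-definable normal subgroups, possibly equal, which centralise each other, then $L$ is almost $\Sigma$-internal. In particular, so is every type-definable abelian subgroup of $H$.
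\item If $W(x)$ is a non-trivial element of the free product $H*\langle x\rangle$, then $W(g)\ne1$ for $g$ generic over the coefficients of $W$. In particular, two independent generic elements of $H$ generate a free group of rank two.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use the polygon \eqref{E:octagon} for the connected components of the two subgroups. By \eqref{E:prefix}, the six elements $\pi_i^{-1}\pi_j$ are
$$sg^{-1},\quad s\tau,\quad\tau g^{-1},\quad g\tau,\quad gs^{-1}\tau g^{-1},\quad s^{-1}g^{-1}.$$
None is algebraic over $Mg$, so $\tp(g/M)$ is almost $\Sigma$-internal by Lemma \ref{L:relation}.

(2) Take a counterexample with the least number $n$ of occurrences of $x^{\pm1}$, and put its coefficients in $M$. Clearly $n\ge2$. After conjugation we may assume that
$$W=x^{\varepsilon_1}c_1\cdots x^{\varepsilon_n}c_n,\qquad\varepsilon_i=\pm1,$$
where $c_i\ne1$ whenever $\varepsilon_{i+1}=-\varepsilon_i$, with indices modulo $n$. Replacing $x$ by $x^{-1}$ if necessary, we may also assume that $\varepsilon_k=1$ for some $k$.

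Let $s$ and $g$ be independent generics. Put $\delta_i=(1-\varepsilon_i)/2$ and
$$t_i=s^{\varepsilon_i},\qquad b_i=g^{1-\delta_i}c_i\,g^{-\delta_{i+1}}.$$
The product $z$ of this polygon is conjugate to $W(sg)=1$. For $i<j$, the element $\pi_i^{-1}\pi_j=t_ib_i\cdots t_{j-1}b_{j-1}$ is the value at $s$ of a reduced word with coefficients in $\dcl(Mg)$ and with $j-i<n$ occurrences of the variable. As $s$ is generic over $\acl(Mg)$, minimality of $n$ shows that this value is not in $\acl(Mg)$. By Lemma \ref{L:relation} and $(*)$, we get $b_k\in M$. But $b_k$ is either $gc_k$, or $gc_kg^{-1}$ with $c_k\ne1$. Neither is algebraic over $M$, since $H$ is connected and centreless.
\end{proof}

A generic element thus has infinite order, and hence infinite centraliser. This makes polygons with $n=1$ useful.

\begin{lemma}\label{L:conjugate}
All generic elements of $H$ are conjugate.
\end{lemma}

\begin{proof}
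Let $t$ and $b$ be independent generics, considered as a polygon with $n=1$. Then $z=tb$, the hull $N$ contains $C_H(z)^0\ne1$, and $w=z^\kappa b^{-1}$. By Proposition \ref{P:polygon} and $(*)$, the type $\rho$ is based on $M$. So $b$ is generic over $Mtw$, and so is $z$. Put $u=wt^{-1}$. Then $uz=z^\kappa$, and $z$ is generic over $Mu$.

Suppose $u=1$. Then $z$ centralises $\kappa$, and hence the connected group $N$. Since $z$ is generic over $\acl(Mb)$, it follows that $N$ is central in $H$, a contradiction. Thus $u$ is a non-trivial element of
$$U=\{a\in H: az'\text{ is conjugate to }z'\text{ for $z'$ generic over }Ma\}.$$
This set is a normal subgroup, because the generic type is invariant under translation and conjugation. It is type-definable, because the generic type is definable. Hence $U=H$. If $z'$ and $z''$ are independent generics, then $z'$ is generic over $a=z''(z')^{-1}$, so $z''=az'$ is conjugate to $z'$. Any two generics are independent from a third one, which finishes the proof.
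\end{proof}

\begin{definition}
A definably simple type-definable group is \emph{exceptional} if it is not almost $\Sigma$-internal, but the centraliser of each of its non-trivial elements is.
\end{definition}

\begin{lemma}\label{L:section}
The group $H$ has an exceptional section.
\end{lemma}

\begin{proof}
Let $C$ be minimal among the centralisers of subsets of $H$ which are not almost $\Sigma$-internal; possibly $C=H$. We may assume that it is defined over $M$. Put $L=C^0$, and let $I$ be a minimal infinite $M$-type-definable normal subgroup of $L$. By Lemma \ref{L:free}(1), the group $C_L(I)$ is finite. So $I$ is not abelian, and by Remark \ref{R:cent} it is not almost $\Sigma$-internal. By Lemma \ref{L:minimal}, $Z(I)$ is finite and $I/Z(I)$ is definably simple.

If $a\in I\setminus Z(I)$, then $C_C(a)<C$ is almost $\Sigma$-internal by minimality. The preimage in $I$ of the centraliser of $aZ(I)$ contains $C_I(a)$ with finite index, so it is almost $\Sigma$-internal as well.
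\end{proof}

The comparison of $a$ and $a^2$ in the next proof goes back to Reineke \cite{Re75}.

\begin{proposition}\label{P:exceptional}
Suppose that $H$ is exceptional. Then:
\begin{enumerate}
\item $H$ has no involution.
\item $H$ does not have ordinal Lascar rank.
\item Some partial type in $\Sigma$ does not have ordinal Morley rank.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $M$ contains an element $z_0$ of the generic conjugacy class of $H$.

(1) Suppose that $i$ is an involution, which we put in $M$. Let $g$ and $h$ be independent generics, and consider the polygon with $n=1$ given by $t=i^g$ and $b=i^h$. The element $z=tb$ is inverted by $b$, and has infinite order by Lemma \ref{L:free}(2). Hence the hull $N$ does not centralise $b$: otherwise $C_H(z)\cap C_H(b)$ would have finite index in $C_H(z)$, and $b$ would both centralise and invert a non-trivial power of $z$.

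By Proposition \ref{P:polygon} and $(*)$, the element $w=z^\kappa b^{-1}$ is independent from $b$ over $M$. Let $r$ be the global non-forking extension of $\tp(w/M)$. We first check that $r$ is invariant under conjugation by any $a\in H$. Take a model $M'\supseteq Ma$, and choose $(g,h,\kappa)$ independent from $M'$ over $M$. By Lemma \ref{L:hull}, the group $N$ is also the $\acl(M'b)$-hull of $C_H(tb)^0$. Conjugation by $a$ is an $M'$-definable automorphism of $H$ which preserves $\tp(t,b/M')$. So it preserves $\tp(t,b,\kappa/M')$, and therefore $\tp(w/M')$. Thus $r^a=r$.

The translate $rb$ is the global non-forking extension of $\stp(z^\kappa/Mb)$, and so is invariant under conjugation by $N$. For $\nu\in N$ we obtain
$$rb=(rb)^\nu=rb^\nu.$$
Hence $b^\nu b^{-1}$ belongs to the right stabiliser of $r$. This stabiliser is then a non-trivial type-definable normal subgroup, and $r$ is generic. So $z^\kappa=wb$ is generic, and $z=z_0^a$ for some $a\in H$ by Lemma \ref{L:conjugate}.

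Put $e=aba^{-1}$. The elements inverting $z_0$, among them $e$, form a coset of $C_H(z_0)$. The elements conjugating $e$ to $b$, among them $a$, form a coset of $C_H(e)$. Thus $\tp(e/Mh)$ and $\tp(a/Mhe)$ are almost $\Sigma$-internal. Applying $(*)$ twice, we see that $g$ is generic over $Mhea$. But $i^g=t=z_0^ab$ is definable over this set, so $C_H(i)$ has finite index in $H$, a contradiction.

\smallskip
For the remaining parts, note that $z_0^{-1}$ also lies in the generic class. Choose $a$ with $z_0^a=z_0^{-1}$. Then $a^2$ centralises $z_0$ and $a$ does not, as $z_0$ has infinite order. Moreover $a^2\ne1$ by (1).

\smallskip
(2) Since $C_H(a)<C_H(a^2)$, the chain condition on centralisers shows that $a$ and $a^2$ are not conjugate. So there is an element $c\ne1$, which we put in $M$, no conjugate of which is generic.

Let $g_0$ be generic over $M_0=M$. Given $g_k$ generic over $M_k$, choose $g_{k+1}$ and $h_{k+1}$ generic and independent over $M_k$ such that
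$$g_k=c^{g_{k+1}}h_{k+1}.$$
This is possible because such a product is generic, and the generic type is unique. Put $M_{k+1}=M_kh_{k+1}$. Given $g_k$ and $h_{k+1}$, the element $g_{k+1}$ lies in a known coset of $C_H(c)$. So $\tp(g_{k+1}/M_{k+1}g_k)$ is almost $\Sigma$-internal.

Suppose that $g_0\ind_{M_k}h_{k+1}$ for some $k$. Then $h_{k+1}$ is generic over $M_kg_0$. By $k$ applications of $(*)$ it is generic over $M_kg_0\dots g_k$. Hence $c^{g_{k+1}}=g_kh_{k+1}^{-1}$ is generic, contradicting the choice of $c$. The types $\tp(g_0/M_k)$ therefore form an infinite forking chain.

\smallskip
(3) The abelian group $S=Z(C_H(a))\cap C_H(z_0)$ is almost $\Sigma$-internal and contains $a^2$ but not $a$. By (1), squaring is injective on the abelian group $Z(C_H(a))$, so $a^2$ is not a square in $S$. Thus $S$ is definably isomorphic to a proper type-definable subgroup of itself. Comparing Morley ranks and degrees, we see that $S$ does not have ordinal Morley rank.

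Now ordinality of Morley rank is preserved under concatenation of finite tuples, algebraic closure and non-forking restrictions. If all partial types in $\Sigma$ had ordinal Morley rank, so would every type in $S$, and by compactness so would $S$.
\end{proof}

\section{Groups of arbitrary rank}

\begin{theorem}\label{T:Main}
Let $T$ be stable and $2$-tight with respect to $\Sigma$, and let $G$ be a type-definable group. Then $G/F(G)$ is almost $\Sigma$-internal if and only if $G$ has no exceptional section. In particular, $G$ has a relatively definable nilpotent normal subgroup with almost $\Sigma$-internal quotient in each of the following cases:
\begin{enumerate}
\item Every partial type in $\Sigma$ has ordinal Morley rank.
\item $G$ has ordinal Lascar rank.
\item $G$ satisfies a non-trivial group law, for instance $G$ is soluble or has finite exponent.
\item No infinite definably simple section of $G$ has a generic conjugacy class.
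\end{enumerate}
\end{theorem}

\begin{proof}
A definably simple section has no non-trivial nilpotent normal subgroup, so it is definably isomorphic to a section of $G/F(G)$. This gives one implication.

For the other, suppose that $G/F(G)$ is not almost $\Sigma$-internal. As $F(G^0)\le F(G)$, we may assume that $G$ is connected. Put $F=F(G)$ and $L=G/F$. Let $R$ be the intersection of all relatively $M$-definable normal subgroups of $L$ with almost $\Sigma$-internal quotient. This family is closed under finite intersections. If $R$ were finite, then by compactness so would be a member of the family, and $L$ would be almost $\Sigma$-internal. So $R$ contains a minimal infinite $M$-type-definable normal subgroup $I$ of $L$.

Suppose that $I$ is abelian. Let $V=Z_{k+1}(F)/Z_k(F)$ be a factor of the upper central series of $F$. The group $L$ acts on $V$, and being connected it acts trivially on $V/V^0$. Apply Lemma \ref{L:module} to $V^0$. The resulting centraliser $C_L(X)$ is normal and relatively $M$-definable, with almost $\Sigma$-internal quotient, so it contains $R$ and hence $I$. Therefore
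$$V(\alpha_1-1)(\alpha_2-1)(\alpha_3-1)(\alpha_4-1)=0\qquad\text{for all }\alpha_1,\dots,\alpha_4\in I.$$
This holds for each of the finitely many factors $V$. So the preimage $\tilde I$ of $I$ in $G$ acts nilpotently on $F$. Since $\tilde I/F$ is abelian, $\tilde I$ is a nilpotent normal subgroup of $G$ properly containing $F$, which is absurd.

Thus $I$ is not abelian. Nor is it almost $\Sigma$-internal, for otherwise $I\le R\le C_L(I)$ by Remark \ref{R:cent}. By Lemma \ref{L:minimal}, the group $I/Z(I)$ is definably simple and not almost $\Sigma$-internal. It has an exceptional section by Lemma \ref{L:section}.

It remains to exclude exceptional sections in the four cases. This is done by Proposition \ref{P:exceptional}(3) in case (1), by Proposition \ref{P:exceptional}(2) in case (2), by Lemma \ref{L:free}(2) in case (3), and by Lemma \ref{L:conjugate} in case (4).
\end{proof}

\begin{corollary}\label{C:CM}
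In a stable CM-trivial theory, every type-definable group has a relatively definable nilpotent normal subgroup of finite index.
\end{corollary}

\begin{proof}
Apply Theorem \ref{T:Main}(1) with $\Sigma=\emptyset$. A type-definable group whose generic types are algebraic is finite.
\end{proof}

\begin{remark}
The corollary does not need the results of Section 4 beyond Lemma \ref{L:free}. For $\Sigma=\emptyset$, the two parts of that lemma already contradict each other, since an element $g$ of infinite order lies in the infinite relatively definable abelian group $Z(C_H(g))$.

Nilpotency cannot be improved to commutativity, by \cite{Ba96}. Examples of class three are constructed in \cite{Ba19}.
\end{remark}

\begin{remark}
Theorem \ref{T:Main} contains both parts of the main theorem of \cite{BMW12}. The statement on groups of finite Lascar rank falls under case (2). If $K$ is an infinite type-definable field, then $K^+\rtimes K^\times$ is soluble with Fitting subgroup $K^+$, so $K$ is almost $\Sigma$-internal by case (3). It is then $\Sigma$-internal by \cite[Corollary 3.1.2]{Wa97}.
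\end{remark}

We have not excluded exceptional groups for every family $\Sigma$. Such a group would have no involutions and no ordinal Lascar rank, no non-trivial word with coefficients would vanish generically on it, and its generic elements would all be conjugate. By Theorem \ref{T:Main}(4), a negative answer to the following question, which makes no reference to tightness, would settle the question of \cite{BMW12} affirmatively for all $\Sigma$.

\begin{question}
Can an infinite definably simple group, type-definable in a stable theory, have a generic conjugacy class?
\end{question}

\end{document}
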